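# Q-smoothings of Fano threefolds

Claude

*Autonomous unpublished manuscript*

## Introduction

A three-dimensional terminal singularity can always be deformed locally to a collection of cyclic quotient singularities. Can this be done globally on a Fano threefold? Altınok, Brown and Reid conjectured that it can ([A-B-R], 4.8.3), which would reduce the classification of Fano threefolds to that of orbifolds.

Here a *Fano threefold* is a projective threefold $X$ with terminal singularities and $-K_X$ ample. A **Q**-*smoothing* of $X$ is a deformation over a disc whose other fibres have only quotient singularities. The conjecture was proved by Namikawa for $X$ Gorenstein [N], and in further cases by Minagawa [M] and Takagi [T]. Sano showed that any Fano threefold deforms to one whose non-quotient singularities are all of a single type, called $A_{1,2}/4$ ([S1], [S2]):
$$\{y^2=xu+z^3\}/\mu_4,\qquad (x,u,y,z)\mapsto (ix,iu,-iy,-z).$$
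He also showed that the local invariant on which his method relies, which comes from [N-S], vanishes at these points. He could remove them when $|-K_X|$ contains a surface with isolated singularities ([S3], Thm. 1.3). However, the existence of such a surface is itself an open problem, even when $|-K_X|$ has no fixed component. The conjecture has remained open (see for instance [H-S], Conj. 2.21).

**Theorem.—** *A Fano threefold $X$ admits a **Q**-smoothing in each of the following cases:*

a) *$|-K_X|$ is non-empty and has no fixed component;*

b) *$|-K_X|$ contains a divisor $D$ such that $(X,D)$ is log canonical;*

c) *$X$ is **Q**-factorial with Picard number one, and $h^0(-K_X)\ge 4$;*

d) *$\mathrm{Cl}(X)=\mathbf Z\cdot K_X$ and $(-K_X)^3\ge 3/10$.*

Case a) settles the conjecture for all primary Fano threefolds (those for which $K_X$ generates $\mathrm{Cl}(X)$ modulo torsion) of genus $h^0(-K_X)-2\ge 0$, since their anticanonical divisors are irreducible and reduced.

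We do not prove the conjecture in full. When $\mathrm{Cl}(X)=\mathbf Z\cdot K_X$, for instance, the cases left open have $h^0(-K_X)\le 1$, $h^0(-2K_X)\le 2$ and degree $<3/10$. In that range the obstruction can really occur once we allow one log terminal point (§5).

The idea of the proof is as follows. By Serre duality, an $A_{1,2}/4$-point which cannot be deformed produces a global class in $H^1(\Omega^1\otimes K)$ on the complement of the point. (The same transposition is used in [B], §3, for a K3 surface in a smooth Fano threefold.) On a resolution this class has a pole, so the Akizuki–Nakano theorem does not apply to it. We absorb the pole with a fraction of a pluri-anticanonical system, as in the theory of multiplier ideals and Hodge ideals [M-P]. This works because the action of $\mu_4$ forces such systems to vanish to high order.

We collect the deformation theory in §1 and make the local computation in §2. The main step is the criterion of §3, from which the Theorem is deduced in §4. Two examples are given in §5. We work over $\mathbf C$, with the analytic topology.

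## 1. Deformations of terminal threefolds

(1.1) We write $X^\circ$ for the smooth locus of a variety $X$, and $T^1_X$ for its space of first order deformations. If $X$ is a projective or Stein threefold with isolated Cohen–Macaulay singularities, restriction identifies $T^1_X$ with $H^1(X^\circ,T_{X^\circ})$.

A terminal singularity of index $r$ is a quotient $V/\mu_r$, where $V$ is smooth or has an isolated hypersurface singularity, and the action is free outside the origin. Its deformations are the quotients of the equivariant deformations of $V$ ([R], §6; [S3], §2). So the small deformations of a Fano threefold $X$ are Fano threefolds with the same basket, and the sheaves $\mathcal O(-mK)$ form flat families. For $m\ge 0$ we have $H^1(X,-mK_X)=0$ by Kawamata–Viehweg vanishing. Hence sections of $-mK_X$ extend to nearby fibres, and $P_m:=h^0(-mK_X)$ is constant.

(1.2) We will use two theorems of Sano on a Fano threefold $X$:

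- The deformations of $X$ are unobstructed ([S1], Thm. 1.7).
- There are arbitrarily small deformations of $X$ with only quotient singularities and $A_{1,2}/4$-points ([S2], Thms. 1.1 and 3.1).

(1.3) Let $p\in X$ be an $A_{1,2}/4$-point. It has arbitrarily small Stein neighbourhoods $U=V/\mu_4$, where $V$ is defined by $y^2=xu+z^3$ with $|x|,|u|,|z|$ small, and $\mu_4$ acts as in the introduction. The space $T^1_U$ has dimension one, and the versal deformation is the quotient of
$$y^2=xu+z^3+tz .$$
For $t\neq0$ this quotient has two singular points, of types $\frac14(1,1,3)$ and $\frac12(1,1,1)$. We say that $p$ is *removable* if the restriction map $T^1_X\to T^1_U$ is non-zero.

**Proposition 1.4.—** *Let $X$ be a Fano threefold. Assume that on every sufficiently small deformation of $X$, all $A_{1,2}/4$-points are removable. Then $X$ admits a **Q**-smoothing.*

*Proof*: Let $(X_t)_{t\in T}$ be the Kuranishi family of $X$. By (1.2) we can take for $T$ a small ball, at each point of which the family is versal. Among the fibres with only quotient singularities and $A_{1,2}/4$-points, choose one, $X_t$, with the fewest $A_{1,2}/4$-points.

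Suppose that $X_t$ has such a point $p$. Since $p$ is removable and $X_t$ is unobstructed, some deformation of $X_t$ over a disc replaces $p$ by two quotient singularities. Each of the other $A_{1,2}/4$-points persists or splits in the same way, and the quotient singularities are rigid. This contradicts the choice of $t$.

So $X_t$ has only quotient singularities. The fibres without this property are those for which some local cover $V$ is singular. They are therefore parametrized by a proper analytic subset of $T$, and it suffices to take a disc through $0$ which meets this subset at most in $0$. ∎

## 2. A local cohomology class

(2.1) Keep the notation of (1.3). The manifold $V^\circ$ is covered by the open sets $V_x,V_u,V_z$ on which the corresponding coordinate is non-zero. On their intersections we put
$$\eta_{zx}=\frac{y}{z^2}\,d\log\frac xy\ ,\qquad \eta_{uz}=\frac{y}{z^2}\,d\log\frac uy\ ,\qquad \eta_{xu}=\frac{yz}{xu}\,d\log\frac{z^3}{y^2}\ ,$$
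and $\eta_{kj}=-\eta_{jk}$. These forms are holomorphic there, since the factor $y$ cancels the pole along $y=0$. They form a cocycle:
$$\eta_{zx}+\eta_{xu}+\eta_{uz}=\frac{y}{xuz^2}\,d(xu+z^3-y^2)=0 .$$

The generator of $\mu_4$ multiplies each $\eta_{jk}$ by $-i$. It multiplies the generator $\omega=dx\wedge du\wedge dz/y$ of $K_V$ by $i$. Thus $(\eta_{jk}\otimes\omega)$ is invariant, and defines a class
$$\eta\in H^1(U^\circ,\Omega^1\otimes K).$$

**Proposition 2.2.—** *Let $G\subset V$ be a reduced divisor, possibly empty, with normal crossings on $V^\circ$. There are no sections $\theta_j$ of $\Omega^1(\log G)$ over $V_j$ such that $\eta_{jk}=\theta_k-\theta_j$ for all $j,k\in\{x,u,z\}$.*

*Proof*: Suppose there are. The residues of the $\theta_j$ glue to a holomorphic function on the normalization of $G\cap V^\circ$. This function extends to the normalization of $G$, and is therefore bounded near the origin.

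For $|c|<1$, consider the map $\iota$ from a small bidisc $\Delta$ to $V$ given by
$$(s,w)\longmapsto (x,u,y,z)=(s,\ c^2s+2cw^3,\ cs+w^3,\ w^2).$$
As $c$ varies the images fill an open subset of $V$, so we can choose $c$ with $\iota(\Delta)\not\subset G$. Let $C$ be the reduced curve $\iota^{-1}(G)$, and $f$ an equation of $C$. We shrink $\Delta$ so that $C$ is smooth outside the origin. We have
$$\iota^{-1}(V_x)=\{s\ne0\},\qquad \iota^{-1}(V_z)=\{w\neq 0\},\qquad \iota^*\eta_{zx}=\frac{ds}{sw}-3\,\frac{dw}{w^2}\ .$$

The forms $\iota^*\theta_x$ and $\iota^*\theta_z$ have logarithmic poles along $C$, and their residues glue to a holomorphic function $g$ on $C\smallsetminus\{0\}$. On each branch of $C$, this function is a combination, with fixed integer coefficients, of the residues of the $\theta_j$ along the local branches of $G$. So $g$ is bounded near $0$, and $g\,dw$ is a holomorphic form on the normalization of $C$.

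In particular $g\,dw$ is a section of the dualizing sheaf of $C$. It is thus the Poincaré residue of a form $\beta=\varphi\,ds\wedge dw/f$, with $\varphi$ holomorphic on $\Delta$. The 2-forms
$$\iota^*\theta_x\wedge dw-\beta\qquad\text{and}\qquad \iota^*\theta_z\wedge dw-\beta$$
are then holomorphic on $\{s\neq0\}$ and $\{w\ne0\}$ respectively, and their difference is $ds\wedge dw/sw$. This is impossible, as neither Laurent expansion contains the monomial $s^{-1}w^{-1}$. ∎

(2.3) Give $x,u,y,z$ the weights $3,3,3,2$. For $g\in\mathcal O_{V,0}$, let $v(g)$ be the largest $k$ such that $g$ lies in the ideal generated by the monomials of weight $\ge k$. This is a valuation, because the equation of $V$ is irreducible and homogeneous for these weights.

The germ $V$ is factorial (its link is a homology sphere). So for an effective Weil divisor $D$ on $X$ we can put $v(D)=v(g)$, where $g$ is an equation of the pull-back of $D$ to $V$. We may take $g$ semi-invariant. Note that
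$$v(D)\ge 2\quad\text{whenever } p\in D .$$

We say that $g$ has *character* $m\in \mathbf Z/4$ if the generator of $\mu_4$ multiplies it by $i^m$. The local sections of $-mK_X$ are the $g\,\omega^{-m}$ with $g$ of character $m$.

(2.4) The functions $x^4,u^4,z^6$ generate an ideal $\mathfrak a$ of $\mathcal O_U$ cosupported at $p$. Let $\pi:W\to U$ be a resolution such that $\mathfrak a\mathcal O_W$ is invertible. Let $W_x,W_u,W_z$ be the open sets on which this ideal is generated by $x^4,u^4,z^6$ respectively. They cover $W$, and over $U^\circ$ they give the pull-back of the covering used in (2.1).

Let $E$ be a component of $\pi^{-1}(p)$. For a semi-invariant meromorphic function $g$ on $V$, put $\mathrm{ord}_E(g)=\frac14\mathrm{ord}_E(g^4)$. Put also $e=\frac1{12}\mathrm{ord}_E(\mathfrak a)$. We denote by $c_{jk}$ the factor $y/z^2$ or $yz/xu$ which appears in $\eta_{jk}$.

**Lemma 2.5.—** *We have $\mathrm{ord}_E(g)\ge e\,v(g)$ for every semi-invariant $g\in \mathcal O_{V,0}$. If $E$ meets $W_j\cap W_k$, then $\mathrm{ord}_E(c_{jk})\ge -e$.*

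*Proof*: By definition $x,u,z$ have order at least $3e,3e,2e$ along $E$, with equality when $E$ meets $W_x,W_u,W_z$ respectively. Since $y^4=(xu+z^3)^2$, the order of $y$ is at least $3e$. Both assertions follow. ∎

## 3. A criterion for removability

**Proposition 3.1.—** *Let $X$ be a normal projective threefold with isolated Cohen–Macaulay singularities, such that $-K_X$ is **Q**-Cartier and ample. Let $p\in X$ be an $A_{1,2}/4$-point. Suppose that there is a non-empty linear system $\Lambda\subset|-mK_X|$, with $m\geq 1$, such that:*

- *$v(D)>m$ for every $D\in\Lambda$;*
- *the support of the fixed part of $\Lambda$ has normal crossings (or is empty) in a punctured neighbourhood of $p$.*

*Then $p$ is removable.*

*Proof*: Replacing $\Lambda$ by the system generated by the sums of $k$ of its members, for a suitable $k$, we may assume that $mK_X$ is Cartier. Put $n=\min_{D\in\Lambda}v(D)$, so that $n>m$.

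Let $F$ be the fixed part of $\Lambda$. We choose $U$ so small that every component of $F$ meeting $U$ passes through $p$, and that $F_{\rm red}$ has normal crossings on $U^\circ$. If such a component has multiplicity $a$ in $F$, then $2a\le v(F)\le n$ by (2.3). Therefore
$$\lfloor F/n\rfloor=0\quad\text{on } U.\tag{3.2}$$
Assume that $p$ is not removable.

(3.3) *The class $\eta$ extends to $X\smallsetminus\{p\}$.* Let $\mathcal F$ be the reflexive extension to $X$ of $\Omega^1_{X^\circ}\otimes K_{X^\circ}$. Let $\partial:H^1(U^\circ,\mathcal F)\to H^2(X,\mathcal F)$ be the Mayer–Vietoris map for the covering of $X$ by $U$ and $X\smallsetminus\{p\}$.

An element $\xi$ of $\mathrm{Ext}^1(\mathcal F,\omega_X)$ restricts on $X^\circ$ to an element of $H^1(X^\circ,T_{X^\circ})=T^1_X$. By our assumption its restriction to $U^\circ$ is zero. Hence
$$\xi\cdot\partial\eta=\pm\,\partial(\xi_{|U^\circ}\cdot\eta)=0\quad\text{in } H^3(X,\omega_X).$$
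By Serre duality we get $\partial\eta=0$. As $U$ is Stein, $\eta$ is the restriction of a class $\eta'\in H^1(X\smallsetminus\{p\},\mathcal F)$.

(3.4) *A vanishing theorem.* View $\mathfrak a$ as an ideal sheaf on $X$. By a sequence of blow-ups with centres of codimension $\ge2$, we obtain a resolution $\pi:Y\to X$ with the following properties:

- $\mathfrak a\mathcal O_Y$ is invertible;
- $\pi^*\Lambda$ is the sum of a base point free system, of class $M$, and a fixed divisor $B$;
- the union $R$ of the exceptional locus and the support of $B$ is a simple normal crossings divisor;
- there is an effective exceptional divisor $\Phi$ such that $-\Phi$ is $\pi$-ample.

Fix a rational 3-form $\kappa$ on $X$, and take for $K_X$ its divisor. For small rational $\varepsilon>0$, the **Q**-divisor
$$A=-\pi^*K_X-\tfrac1nB-\varepsilon\Phi\ \equiv\ \bigl(1-\tfrac mn\bigr)\pi^*(-K_X)+\tfrac1nM-\varepsilon\Phi$$
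is ample, and its fractional part is supported in $R$. For any such divisor, the logarithmic Akizuki–Nakano theorem gives
$$H^j\bigl(Y,\Omega^k_Y(\log R)(\lceil A\rceil-R)\bigr)=0\quad\text{for } j+k>3$$
([A-M-P-W], Thm. 2.1.1; see also [E-V], 6.2). We take $j=k=2$ and apply Serre duality:
$$H^1(Y,\mathcal G)=0,\qquad\text{where}\quad \mathcal G=\Omega^1_Y(\log R)\bigl(\lfloor\pi^*K_X+\tfrac1nB+\varepsilon\Phi\rfloor\bigr).$$
Over $X^\circ$, pull-back of forms gives a map $\pi^*\mathcal F\to\mathcal G$.

(3.5) *The class $\eta'$ extends to $Y$.* Put $W=\pi^{-1}(U)$. We claim that $\eta_{jk}\otimes\omega$ is a section of $\mathcal G$ over $W_j\cap W_k$. This is clear outside $\pi^{-1}(p)$. Since $\mathcal G$ is locally free, it remains to check it at a general point of each component $E$ of $\pi^{-1}(p)$ which meets $W_j\cap W_k$.

Write $c_{jk}\,\omega=h\kappa$, with $h$ meromorphic on $U$. As $\omega^4$ generates $\mathcal O_U(4K_X)$, we have
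$$\mathrm{ord}_E(h)+\mathrm{ord}_E(\pi^*K_X)=\mathrm{ord}_E(c_{jk}).$$
By Lemma 2.5 the right-hand side is at least $-e$, while $\mathrm{ord}_E(B)\ge ne$. Since $\mathrm{ord}_E(h)$ is an integer, it follows that
$$\mathrm{ord}_E(h)+\mathrm{ord}_E\lfloor\pi^*K_X+\tfrac1nB+\varepsilon\Phi\rfloor\ge0 .$$
Finally $\eta_{jk}/c_{jk}$ is a rational multiple of the logarithmic differential of a meromorphic function on $W$, so it has at most a logarithmic pole along $E$. This proves the claim. We obtain a class $\eta_W\in H^1(W,\mathcal G)$.

The pull-back of $\eta'$ to $\pi^{-1}(X^\circ)$ agrees with $\eta_W$ over $U^\circ$. It vanishes over a punctured neighbourhood of every other singular point $q$, because $\eta'$ is defined on a Stein neighbourhood of $q$. By Mayer–Vietoris there is a class in $H^1(Y,\mathcal G)$ whose restriction to $W$ is $\eta_W$.

(3.6) By (3.4) we have $\eta_W=0$. So the cocycle $(\eta_{jk}\otimes\omega)$ is the coboundary of sections of $\mathcal G$ over the $W_j$.

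Let $Z\subset X$ be the image of the exceptional locus; it has codimension $\ge2$. By (3.2), the sheaf $\mathcal G$ coincides over $U\smallsetminus Z$ with $\Omega^1(\log F_{\rm red})\otimes K$. Let $G$ be the preimage of $F_{\rm red}$ in $V$. Pulling our sections back to $V$ and dividing by $\omega$, we get sections $\theta_j$ of $\Omega^1(\log G)$ with $\eta_{jk}=\theta_k-\theta_j$. Each $\theta_j$ is defined on $V_j$ outside a subset of codimension $\ge 2$. Since $\Omega^1(\log G)$ is locally free on $V^\circ$, it extends to $V_j$. This contradicts Proposition 2.2. ∎

## 4. Proof of the theorem

(4.1) The monomials of weight $\le4$ are the following:

| monomial | $1$ | $z$ | $x$ | $u$ | $y$ | $z^2$ |
|---|---|---|---|---|---|---|
| weight | 0 | 2 | 3 | 3 | 3 | 4 |
| character | 0 | 2 | 1 | 1 | 3 | 0 |

So for $1\le m\le 4$ the inequality $v(D)>m$ imposes at most $\ell_m$ linear conditions on $|-mK_X|$, where
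$$(\ell_1,\ell_2,\ell_3,\ell_4)=(0,1,1,2).$$

**Proposition 4.2.—** *Let $X$ be a Fano threefold and $1\le m\le 4$. Assume that $P_m>\ell_m$, and that no linear subsystem of codimension $\ell_m$ in $|-mK_X|$ has a fixed component. Then $X$ admits a **Q**-smoothing.*

*Proof*: By (1.1), the subsystems of codimension $\ell_m$ on the fibres of the Kuranishi family are parametrized by a Grassmann bundle. This bundle is proper over the base, and the dimension of the base locus is upper semicontinuous on it. So the hypothesis holds for all small deformations of $X$. Their $A_{1,2}/4$-points are then removable by (4.1) and Proposition 3.1, and Proposition 1.4 applies. ∎

Taking $m=1$ gives case a) of the Theorem.

(4.3) *Case* b). The divisor $D$ is reduced, with normal crossings outside a finite set. By (1.1) it deforms to a divisor $D_t\in|-K_{X_t}|$ on each small deformation $X_t$.

Call a point of $D_t$ *good* if $X_t$ is smooth there, and $D_t$ is either smooth or has a double point whose quadratic part has rank $\ge2$. This is an open condition in the family. So for small $t$ the remaining points form a compact analytic set contained in finitely many disjoint Stein open sets, hence a finite set.

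At a good singular point $D_t$ has a local equation $x_1x_2=\varphi(x_3)$. This is an isolated singularity or a normal crossing. Thus $D_t$ has normal crossings outside a finite set. We conclude by applying Proposition 3.1 to $\Lambda=\{D_t\}$, and then Proposition 1.4.

(4.4) For the last two cases we need some consequences of Reid's Riemann–Roch formula. Let $\{(b_j,r_j)\}$ be the basket of a Fano threefold $X$, where $(b,r)$ stands for $\frac1r(1,-1,b)$ with $0<b\le r/2$. Let $\beta_j$ be the least non-negative residue of $4b_j$ modulo $r_j$. Then ([C-C], §2)
$$P_2=5P_1-10+\sum b_j\ ,\qquad P_4-P_3=8(-K_X)^3+2-\sum\frac{\beta_j(r_j-\beta_j)}{2r_j}\ ,$$
$$\sum\Bigl(r_j-\frac1{r_j}\Bigr)\le24\ ,\qquad P_4\le 4-2P_1-2P_2+3P_3\ .$$
Moreover $(-K_X)^3\le1/5$ if $P_2=0$ ([C-C], Thm. 3.5). If a small deformation of $X$ has an $A_{1,2}/4$-point, the basket contains $(1,2)$ and $(1,4)$ by (1.3).

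(4.5) *Case* c). The small deformations of $X$ are **Q**-factorial ([K-M], 12.1.10). They have Picard number one: the Picard number of a Fano threefold equals $b_2$, and $b_2$ is constant because the Milnor fibres have no rational cohomology in degrees 1 and 2. So the hypothesis is preserved. By Proposition 1.4 it suffices to show that under this hypothesis every $A_{1,2}/4$-point $p\in X$ is removable. Suppose that $p$ is not.

Define the degree of a divisor $D$ by $D\equiv\deg(D)\,(-K_X)$, and call a prime divisor *heavy* if $v(D)>\deg D$. Any prime divisor through $p$ of degree $<2$ is heavy. Since $|-K_X|\neq\emptyset$, there is a heavy divisor $S$.

It is unique. Indeed, suitable multiples of two distinct heavy divisors would generate a pencil satisfying the hypotheses of Proposition 3.1. The Fano index of $X$, that is, the largest $q$ such that $-K_X\equiv qH$ for some Weil divisor $H$, is at most 19 ([Su], [P]). So $\deg S\ge1/19$.

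Let $h$ be a semi-invariant equation of $S$ on $V$. Near $p$, a member of $|-K_X|$ is a multiple of $S$, so the character of $h$ is odd. Let $I_k\subset H^0(-2K_X)$ be the space of sections vanishing to order at least $k$ along $S$. Then $I_k=0$ for $k>38$.

A member of $|-2K_X|$ with $v>2$ has a heavy component, so $\dim I_0/I_1\le1$ by (4.1). For $k\ge1$, write a section in $I_k$ as $h^kg\,\omega^{-2}$ near $p$. If $g(0)=0$, the residual divisor passes through $p$ and has degree $<2$, so it contains $S$. Thus $g(0)$ defines an injection $I_k/I_{k+1}\to\mathbf C$. This map is zero unless $g$ has character $0$, that is, unless $k\equiv2\pmod 4$.

There are ten such values of $k\le 38$, so $P_2\le11$. On the other hand (4.4) gives $P_2\ge 20-10+2=12$, a contradiction.

(4.6) *Case* d). By Proposition 1.4 we may assume that the basket contains $(1,2)$ and $(1,4)$. By (4.4) we have $P_2\ge1$, hence $P_2\geq\max(P_0,P_1)$.

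Every prime divisor on $X$ belongs to some $|-kK_X|$ with $k\ge1$. So a subspace of $H^0(-4K_X)$ whose linear system has a fixed component has dimension at most $\max(P_2,P_3)$. Proposition 4.2 therefore applies with $m=4$, unless
$$P_4\le2+\max(P_2,P_3).$$

Suppose this inequality holds. Then $P_4-P_3\le2$. This is immediate if $P_3\ge P_2$, and if $P_3<P_2$ it follows from (4.4), which gives $P_4-P_3\le4-2(P_2-P_3)$. Hence
$$8(-K_X)^3\le\sum\frac{\beta_j(r_j-\beta_j)}{2r_j}\ .$$

The terms with $r_j=2$ or $4$ vanish. Each other term is at most $\frac8{63}(r_j-1/r_j)$: it is at most $\frac18(r_j-1/r_j)$ for $r_j$ odd, equal to $\frac23$ for $r_j=6$, and at most $r_j/8$ for $r_j\ge8$. The points $(1,2)$ and $(1,4)$ contribute $21/4$ to $\sum(r_j-1/r_j)$. So
$$(-K_X)^3\le\frac1{63}\Bigl(24-\frac{21}4\Bigr)=\frac{25}{84}<\frac3{10}\ ,$$
contrary to the hypothesis. ∎

## 5. Comments and examples

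(5.1) When $\mathrm{Cl}(X)=\mathbf Z\cdot K_X$, Proposition 4.2 applies with $m=1$ if $P_1\ge2$, and with $m=2$ if $P_1\le1$ and $P_2\ge3$. A counterexample to the conjecture with this class group would therefore have $P_1\le1$, $P_2\le2$, degree $<3/10$, and no log canonical anticanonical divisor.

The next example shows that the hypothesis on the fixed part in Proposition 3.1 cannot be dropped. It also shows that a proof of the full conjecture must use the fact that the *other* singular points of $X$ are terminal.

**Proposition 5.2.—** *Let $x,z,y,u,a,b$ be coordinates on $\mathbf P(1,2,3,5,8,12)$, and let $X$ be defined by $y^2=xu+z^3$ and a general equation of degree $24$. Then $-K_X$ is ample, of degree $1/20$, with $P_1=1$ and $P_2=2$. The threefold $X$ has two singular points: an $A_{1,2}/4$-point, and a log terminal point of index $5$. Every small **Q**-Gorenstein deformation of $X$ has an $A_{1,2}/4$-point.*

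*Proof*: The locus $x=z=y=u=0$ meets $X$ in a single point $p$, given by an equation of the form $b^2=a^3$. Let $q$ be the point where only $u$ is non-zero. By Bertini's theorem the affine cone over $X$ is smooth over $X\smallsetminus\{p,q\}$, and $\mathbf C^*$ acts freely on that part. Adjunction gives $-K_X=\mathcal O_X(1)$, and the numerical assertions follow.

At $p$ the stabilizer is $\mu_4$, which acts on $(x,u,y,z)$ with weights $(1,1,3,2)$. The second equation eliminates $b$, so $p$ is an $A_{1,2}/4$-point.

At $q$ the first equation eliminates $x$. The second has as leading part a non-degenerate quadratic form in $(z,b)$ plus a general cubic form in $(y,a)$. So $q$ is the quotient of a $D_4$ singularity by $\mu_5$, acting with weights $(2,2,3,3)$ on $(z,b,y,a)$. This action is free outside the origin, so $q$ is log terminal.

Since $H^1(X,\mathcal O_X(m))=0$ for all $m$, the anticanonical ring varies flatly in a **Q**-Gorenstein deformation. A small deformation of $X$ is therefore again a complete intersection of degrees $6$ and $24$. Its equation of degree $6$ cannot involve $a$ or $b$, and a change of coordinates brings it back to $y^2=xu+z^3$. So the point $p$ persists. ∎

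Here the only anticanonical divisor is $x=0$, and it is cuspidal along a curve through $p$.

(5.3) Sano expected that $H^2(X,T_X)$ could be non-zero for a Fano threefold with an $A_{1,2}/4$-point ([S2], Remark 3.3). A variant of the construction confirms this. Give $a$ and $b$ the weights $4$ and $2$, and take a general second equation of degree $10$.

As above, the singular points of $X$ are the three points where $x=z=y=u=0$. One is of type $A_{1,2}/4$. The other two are quotients of $V$ by $(x,u,y,z)\mapsto(-x,-u,-y,z)$, which are terminal. So $X$ is a Fano threefold, and its local spaces $T^1$ have total dimension $1+2+2=5$.

The first order deformations of $X$ come from perturbing the two equations. Their local effect depends only on the perturbation of the first equation modulo $(x,u,y,z^2)$, which is a combination of the four monomials $za,\ zb^2,\ ab,\ b^3$. Hence the restriction map from $T^1_X$ to the sum of the local spaces is not surjective. Its cokernel embeds in $H^2(X,T_X)$, which is therefore non-zero.

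## References

[A-B-R] S. ALTINOK, G. BROWN, M. REID: *Fano 3-folds, K3 surfaces and graded rings.* Contemp. Math. **314** (2002), 25–53.

[A-M-P-W] D. ARAPURA, K. MATSUKI, D. PATEL, J. WŁODARCZYK: *A Kawamata–Viehweg type formulation of the logarithmic Akizuki–Nakano vanishing theorem.* Math. Z. **303** (2023); arXiv:1806.01137.

[B] A. BEAUVILLE: *Fano threefolds and K3 surfaces.* The Fano Conference, 175–184, Univ. Torino (2004).

[C-C] J. A. CHEN, M. CHEN: *An optimal boundedness on weak **Q**-Fano 3-folds.* Adv. Math. **219** (2008), 2086–2104.

[E-V] H. ESNAULT, E. VIEHWEG: *Lectures on vanishing theorems.* DMV Seminar **20**, Birkhäuser, Basel (1992).

[H-S] Y. HE, A. SHESHMANI: *Toric Landau–Ginzburg models in threefold divisorial contractions.* arXiv:2605.20126.

[K-M] J. KOLLÁR, S. MORI: *Classification of three-dimensional flips.* J. Amer. Math. Soc. **5** (1992), 533–703.

[M] T. MINAGAWA: *Deformations of **Q**-Calabi–Yau 3-folds and **Q**-Fano 3-folds of Fano index 1.* J. Math. Sci. Univ. Tokyo **6** (1999), 397–414.

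[M-P] M. MUSTAŢĂ, M. POPA: *Hodge ideals for **Q**-divisors: birational approach.* J. Éc. polytech. Math. **6** (2019), 283–328.

[N] Y. NAMIKAWA: *Smoothing Fano 3-folds.* J. Algebraic Geom. **6** (1997), 307–324.

[N-S] Y. NAMIKAWA, J. STEENBRINK: *Global smoothing of Calabi–Yau threefolds.* Invent. Math. **122** (1995), 403–419.

[P] Yu. PROKHOROV: ***Q**-Fano threefolds of large Fano index, I.* Doc. Math. **15** (2010), 843–872.

[R] M. REID: *Young person's guide to canonical singularities.* Proc. Sympos. Pure Math. **46** (1987), Part 1, 345–414.

[S1] T. SANO: *On deformations of **Q**-Fano 3-folds.* J. Algebraic Geom. **25** (2016), 141–176.

[S2] T. SANO: *On deformations of **Q**-Fano threefolds II.* J. Reine Angew. Math. **730** (2017), 251–261.

[S3] T. SANO: *Deforming elephants of **Q**-Fano 3-folds.* J. London Math. Soc. **95** (2017), 23–51.

[Su] K. SUZUKI: *On Fano indices of **Q**-Fano 3-folds.* Manuscripta Math. **114** (2004), 229–246.

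[T] H. TAKAGI: *On classification of **Q**-Fano 3-folds of Gorenstein index 2, II.* Nagoya Math. J. **167** (2002), 157–216.
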